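\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{The complete spectrum of the Higgs excitation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excitations of the Higgs boson at 186 GeV, 219 GeV and above have been predicted from numerical roots of a transcendental mass equation on higher Riemann sheets. I count the roots exactly on every sheet, with a formula that applies to any number of fermions and any counterterms. For the top and bottom doublet, no sheet has more than two. I prove that the known roots are simple, derive their $n^{-2/3}$ binding law, and find a second tower above the top threshold and a tachyon on the physical sheet. The reported masses converge to $(347.88\pm0.56\,i)$ GeV, not to $2m_t$. I also prove that when the counterterms put a 125 GeV Higgs on the physical axis, its line shape decreases strictly at all higher energies. None of the excitations appears as a peak.
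\end{abstract}

\maketitle

In this letter I determine the spectrum of the Higgs mass equation that Wright derived for a condensate of top and bottom quarks~\cite{wright}. He computed one family of its roots numerically. He concluded that they are simple, that their binding energy falls roughly as $n^{-2/3}$ with the sheet index $n$, that they accumulate at twice the top mass, and that they can be sought at existing accelerators. I prove the first statement, derive the second with its coefficient and range of validity, and correct the other two. These conclusions follow from three more general results: an exact count of the roots on every sheet, the set of their nonreal limit points, and an inequality that forbids a second peak in the Higgs line shape.

The equation is the fermion bubble sum of Nambu and Jona-Lasinio~\cite{njl}, applied to the top quark as in Refs.~\cite{mty,bhl}. The second-sheet poles and the line shapes of such sums have been studied before~\cite{bizot,giacosa}. For a massless loop the roots are known on all sheets, because the equation reduces to Lambert's~\cite{calmet}. It is also well known that a pole far from the physical region need not produce a peak~\cite{eden,phan}. Two observations make a complete treatment of massive loops possible here. The imaginary part of the inverse propagator is algebraic on every cut of every sheet, and the curvature of its real part obeys a simple bound. The other tools are the argument principle and Hurwitz's theorem~\cite{ahlfors}. As in Ref.~\cite{wright}, I work in the bubble approximation and omit gauge fields.

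Let $z$ be the squared four-momentum in units of $4m_t^2=2v^2$, so that Wright's variable is $\rho^2=2z$. Powers and logarithms take their principal values. Real values of $z$ are written $x$, and values on a cut are limits from above. Roots are counted in $z$, with multiplicity. The loop function is
\begin{equation}
\begin{aligned}
J(z)&=\int_0^1 d\xi\,\log[1-4\xi(1-\xi)z]=2\theta\cot\theta-2,\\
g(z)&=(1-z)J(z),
\end{aligned}
\end{equation}
where $z=\sin^2\theta$ and $|\re\theta|<\pi/2$.

I allow any number $F$ of distinct fermion masses, with thresholds $0<t_1<\dots<t_F=1$, where $t_f=m_f^2/m_t^2$. Each adds its own loop to the Higgs kinetic term, with a weight $w_f>0$ proportional to its multiplicity and its squared Yukawa coupling. I set $w_F=1$. On the sheet $\bn=(n_1,\dots,n_F)\in\mathbb Z^F$ the inverse propagator is
\begin{equation}
\label{eq:gamma}
\begin{aligned}
\Gamma_\bn(z)={}&Az+B+\sum_f w_ft_f\,g(z/t_f)\\
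&+\frac{2\pi}{\sqrt z}\sum_f n_fw_f(t_f-z)^{3/2}.
\end{aligned}
\end{equation}
The divergent part of each loop is linear in $z$, so the real constants $A$ and $B$ cover every choice of mass and field renormalization. Each sheet is cut along $x\le0$ and $x\ge t_1$, except that the physical sheet $\bn=0$ has no left cut.

Wright's integral is
\begin{equation}
I_n(\rho,\eta)=\log\frac{\eta^2}{2}+J(z/\eta^2)+2\pi n\frac{\sqrt{\eta^2-z}}{\sqrt z},
\end{equation}
with $\eta=m_b/m_t$. His mass equation, Eq.~(20) of Ref.~\cite{wright} multiplied by $-1/2$, is therefore $\Gamma_\bn=0$ with $F=2$, $t_1=w_1=\eta^2$ and
\begin{equation}
\label{eq:wright}
Az+B=-\kappa+\sum_f w_f(t_f-z)\log(t_f/2).
\end{equation}
I call this case the doublet, and label its sheets by the top index $n=n_2$ and the bottom index $k=n_1$. Wright's numerical roots have $k=n\ge1$. He fixes $\kappa$ by placing the observed Higgs on the sheet $n=k=1$. With $v=246.22$ GeV, $M_H=125.25$ GeV and $\eta=0.015$, this gives $\kappa\approx13.5$. Decimal values below refer to these inputs, but the results for the doublet hold throughout
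\begin{equation}
\label{eq:range}
0<\eta\le0.1,\qquad 6\le\kappa\le55.
\end{equation}

A few properties of the loop function are needed. For $x>1$ let $\beta=\sqrt{1-1/x}$ and $\ell=2\artanh\beta$. Then $J(x)=\beta\ell-2-i\pi\beta$, and $J$ has the dispersion representation
\begin{equation}
J(z)=-z\int_1^\infty\frac{\beta(y)\,dy}{y(y-z)}.
\end{equation}
It follows that below threshold
\begin{equation}
\label{eq:convex}
g''(x)=2\int_1^\infty\frac{y\beta^3\,dy}{(y-x)^3}>0,\qquad x<1,
\end{equation}
and that $g''(x)\ge g''(0)=4/5$ for $0\le x<1$. The closed form of $J$ gives $J'=(2z+J)/[2z(z-1)]$, and hence
\begin{equation}
g'=-1-\Bigl(1+\frac1{2z}\Bigr)J,\qquad
g''=\frac{3J+2z+4z^2}{4z^2(1-z)}.
\end{equation}
Thus $g'$ is continuous at threshold and $g''$ is integrable there. Above threshold,
\begin{equation}
\label{eq:concave}
0<-\re g''(x)=\frac{2x+3}{2x^2}+\frac{3\ell}{4x^3\beta}\le\frac4x,
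\end{equation}
where the last step uses $\ell\le2\beta/(1-\beta^2)=2x\beta$. Finally, $\beta\ell\ge\log x$, because the difference vanishes at $\beta=0$ and its derivative with respect to $\beta$ is $\ell$.

On the real axis write $\Gamma_\bn=R_\bn+iY_\bn$ and $\beta_f=\sqrt{1-t_f/x}$. Equation (\ref{eq:gamma}) gives
\begin{equation}
\label{eq:imag}
Y_\bn(x)=
\begin{cases}
\pi x\sum_{t_f<x}(2n_f+1)w_f\beta_f^3,&x>t_1,\\[3pt]
2\pi x\sum_f n_fw_f\beta_f^3,&x<0.
\end{cases}
\end{equation}
For $x<0$ and for $x\ge1$ the second line of (\ref{eq:gamma}) is purely imaginary, so there $R_\bn=R_0$ on every sheet. The functions $(t_f-z)^{3/2}$ have different branch points and are linearly independent. On each cut $Y_\bn$ is therefore piecewise algebraic, with finitely many zeros.

Equation (\ref{eq:imag}) also shows how the sheets are joined. Crossing the right cut replaces $n_f$ by $-1-n_f$ in every open channel, and crossing the left cut reverses the sign of $\bn$. A circuit of $t_f$ alone changes the parity of $n_f$. That circuit followed by a circuit of the origin, done twice, shifts $n_f$ by two and restores the other indices. Every $\bn\in\mathbb Z^F$ is thus a sheet of the same function.

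Now let $\nu(\bn)$ be the number of roots on a sheet. Suppose that $\Gamma_\bn$ does not vanish on the cuts, and that
\begin{equation}
C=\sum_f n_fw_ft_f^{3/2}\ne0.
\end{equation}
Set $\sigma=\sgn(2n_1+1)$, and let $\chi=1$ if $\Gamma_\bn(t_1)>0$ and $\chi=0$ otherwise. Let $j_+$ be the net number of counterclockwise crossings of the positive real axis by $\Gamma_\bn(x)$ as $x$ increases along the right cut. Let $j_-$ be the net number of counterclockwise crossings of the negative real axis as $x$ increases along the left cut. These integers are fixed by the sign of $R_\bn$ at the zeros of (\ref{eq:imag}).

Because $\Gamma_\bn(\bar z)=\overline{\Gamma_\bn(z)}$, the change of $\arg\Gamma_\bn$ along the upper half of the boundary of the sheet is $\pi\nu$. The limiting forms are
\begin{equation}
\Gamma_\bn\sim-z\log|z|\sum_fw_f\quad\text{and}\quad
\Gamma_\bn\sim\frac{2\pi C}{\sqrt z}
\end{equation}
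at infinity and at the origin. Along the right cut, $\Gamma_\bn$ leaves the real axis on the side given by $\sigma$ and ends in the negative real direction, so its argument changes by $\pi\sigma\chi+2\pi j_+$. The large semicircle adds $\pi$. Along the left cut, $\Gamma_\bn$ starts in the positive real direction and ends in the direction $-i\sgn C$, which adds $-\frac\pi2\sgn C+2\pi j_-$. The small semicircle over the origin adds $\pi/2$. The total is
\begin{equation}
\label{eq:count}
\nu(\bn)=\frac{3-\sgn C}{2}+\sigma\chi+2(j_++j_-).
\end{equation}
On the physical sheet only the first two parts of the contour are present, and $\nu=1+\chi$.

If the indices are all nonnegative, or all negative, then (\ref{eq:imag}) has no zeros inside the cuts and $j_\pm=0$. The count is $1+\chi$ in the first case and $2-\chi$ in the second. Such a sheet has at most two roots, whatever the number of fermions.

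For the doublet, (\ref{eq:count}) can be evaluated on all sheets. By (\ref{eq:wright}),
\begin{equation}
R_0(x)=-\kappa+\sum_fw_f(t_f-x)\bigl[\re J(x/t_f)+\log(t_f/2)\bigr].
\end{equation}
A term of this sum is nonpositive for $0\le x\le t_f$, where $-2\le J\le0$. For $x>t_f$, the inequality $\beta\ell\ge\log x$ bounds it above by $w_f(x-t_f)(2+\log2-\log x)$, which is at most $2e\,w_f$. Hence
\begin{equation}
\label{eq:negative}
R_0(x)\le2e(1+\eta^2)-\kappa<0,\qquad x\ge0.
\end{equation}
Since $Y_\bn\ne0$ for $\eta^2<x\le1$, and $R_\bn=R_0<0$ for $x\ge1$, it follows that $j_+=0$ on every sheet.

For $0<x\le\eta^2$, the bound $J\ge-2$ gives $-\kappa-3<\Gamma_0(x)<0$. On the same interval $2\pi(1-x)^{3/2}/\sqrt x>61$, by (\ref{eq:range}). The bottom sheet term vanishes at $x=\eta^2$, so $\chi=1$ exactly when $n\ge1$. If also $k\ge0$, then $\Gamma_\bn$ is positive on the whole interval.

On the negative axis, $\Gamma_0$ is convex by (\ref{eq:convex}), tends to $+\infty$ at the left, and is negative at the origin. It has a single simple zero $z_T<0$, and is negative only to the right of it. This is a tachyon of the kind familiar from other bubble sums~\cite{cjp}, but it occurs at a low scale. Neglecting the bottom loop, $z_T=-\sinh^2y$, where $\cosh^2y\,(2y\coth y-2-\log2)=\kappa$. This gives $y\approx1.87$, a spacelike momentum of 1.1 TeV.

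It remains to find $j_-$. For $n=0$ it vanishes, since $Y_\bn$ has no zero on the left cut. For $n\ne0$ define
\begin{equation}
\mu=-\frac{k\eta^2}{n},\qquad q(z)=\frac{1-z}{\eta^2-z},\qquad\lambda=q(z_T)^{3/2}.
\end{equation}
Then $C=n(1-\mu\eta^3)$, and on the left cut
\begin{equation}
Y_\bn=2\pi nx\,\beta_1^3\,(q^{3/2}-\mu).
\end{equation}
Along this cut $q^{3/2}$ increases from $1$ to $\eta^{-3}$. Thus $Y_\bn$ changes sign at most once, from $\sgn n$ to $-\sgn n$. The change occurs where $R_0<0$ precisely when $\lambda<\mu<\eta^{-3}$. In that range $j_-=\sgn n$, and outside it $j_-=0$.

Two borderline ratios fall outside the assumptions of (\ref{eq:count}). If $\mu=\lambda$, a simple root lies on the cut at $z_T$. Indenting the contour above it turns $\Gamma_\bn$ clockwise through $\pi$, which gives $j_-=0$ for $n>0$ and $j_-=-1$ for $n<0$. If $\mu=\eta^{-3}$, then $C=0$ and $\Gamma_\bn$ tends to $\Gamma_0(0)<0$ at the origin. The small semicircle then contributes nothing and the left cut contributes $\pi\sgn n$, so $\nu=1+\sigma\chi+\sgn n$.

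\begin{table}[t]
\caption{The number of roots of Wright's equation on every sheet, for parameters in the range (\ref{eq:range}). Here $\mu=-k\eta^2/n$, and $\lambda\approx1.15$ for his parameters. When $\mu=\lambda$ there is also a root on the cut, at $z_T$.\label{tbl:count}}
\begin{ruledtabular}
\begin{tabular}{llcl}
Top index&Bottom index&$\nu$&Roots\\
\hline
$n\ge1$&$k\ge0$&2&nonreal pair\\
&$k<0,\ \mu\le\lambda$&0&\\
&$\lambda<\mu<\eta^{-3}$&2&real or nonreal\\
&$\mu\ge\eta^{-3}$&1&in $(0,\eta^2)$\\
$n=0$&$k\ge1$&1&in $(0,\eta^2)$\\
&$k=0$&1&tachyon $z_T$\\
&$k\le-1$&2&nonreal pair\\
$n\le-1$&$\mu<\lambda$&2&nonreal pair\\
&$\lambda\le\mu\le\eta^{-3}$&0&\\
&$\mu>\eta^{-3}$&1&in $(0,\eta^2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The result is Table~\ref{tbl:count}. A single root must be real, by conjugation symmetry. In the three rows marked ``nonreal pair'' there is no root in $(0,\eta^2)$. For the first row this was shown above. For the other two, $\Gamma_0$ and the second line of (\ref{eq:gamma}) are both negative on that interval, since $q^{3/2}>\eta^{-3}>\lambda$ there. The roots in these rows are distinct conjugates, and so are simple. In particular, \emph{each of Wright's sheets has exactly one root in the upper half plane, and that root is simple.}

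To locate the roots at large $|n|$, put $u=\sqrt{1-z}$, so that $\theta=\pi/2-\arcsin u$. The top loop, including its sheet term, becomes
\begin{equation}
\frac{(2n+1)\pi u^3}{\sqrt z}-2u^2-\frac{2u^3\arcsin u}{\sqrt z}.
\end{equation}
The last two terms are analytic at $z=1$. With the bottom loop continued from above through the real axis, the mass equation reads
\begin{equation}
\label{eq:local}
(2n+1)\pi u^3=\sqrt z\,\bigl[p(z)-i\pi(2k+1)\eta^2z\beta_1^3\bigr].
\end{equation}
The function $p$ is analytic in a fixed disc about $z=1$ and does not depend on $n$ or $k$. Its value at the center is $\kappa_1=-R_0(1)=\kappa+O(\eta^2)$, which is positive by (\ref{eq:negative}).

At $z=1$ one term in the bracket is real and the other imaginary, so they cannot cancel. The right side of (\ref{eq:local}) therefore equals its value at $z=1$ times $1+O(u^2)$, uniformly in $k$. Define
\begin{equation}
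\label{eq:eps}
\epsilon^3=\frac{\kappa_1-i\pi(2k+1)\eta^2(1-\eta^2)^{3/2}}{(2n+1)\pi}.
\end{equation}
For small $|\epsilon|$, the cube root of (\ref{eq:local}) defines a contraction of the disc $|u|\le2|\epsilon|$, with fixed point $u=\epsilon[1+O(\epsilon^2)]$. The complex mass $M=2m_t\sqrt z$ then obeys
\begin{equation}
\label{eq:binding}
2m_t-M=m_t\,\epsilon^2\,[1+O(\epsilon^2)].
\end{equation}

The choice of cube root remains to be made. The upper half of the sheet is the sector $-\pi/2<\arg u<0$. For $n\ge1$ and $k\ge0$, take $-\pi/6<\arg\epsilon<0$. The fixed point is not real, because $Y_\bn\ne0$ between the thresholds. If it had $\arg u>0$, it would be a root on the sheet $(n,-1-k)$. That sheet has $\mu=O(|\epsilon|^3)<\lambda$ and is empty by Table~\ref{tbl:count}. The fixed point is thus the root in the first row of the table. For $n\gg1$ and $(2k+1)\eta^2\ll1$ this gives
\begin{equation}
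\label{eq:law}
2m_t-M\simeq m_t\Bigl(\frac{\kappa}{2\pi n}\Bigr)^{2/3}\approx\frac{290\ \text{GeV}}{n^{2/3}}.
\end{equation}

For $n\to-\infty$ at fixed $k$, the real part of $\epsilon^3$ is negative, and one cube root has a fixed argument between $-\pi/2$ and $-\pi/6$. It gives the root in the upper half of that sheet. These roots form a second tower, not found in Ref.~\cite{wright}. For $|2k+1|\eta^2\ll1$ it approaches the threshold from above, with
\begin{equation}
M-2m_t\simeq m_t\Bigl(\frac{\kappa}{2\pi|n|}\Bigr)^{2/3}e^{\pm i\pi/3}.
\end{equation}

On Wright's sheets $k=n$, the imaginary part of (\ref{eq:eps}) does not decrease with $n$. It overtakes the real part at $n\approx\kappa/(2\pi\eta^2)\approx10^4$. This explains why he observed the power law only up to that index.

The true limit can be found exactly. If $|n|\to\infty$ while $\mu$ tends to a finite value, then
\begin{equation}
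\label{eq:limit}
\frac{\Gamma_\bn(z)}{n}\to\frac{2\pi(\eta^2-z)^{3/2}}{\sqrt z}\,\bigl[q(z)^{3/2}-\mu\bigr]
\end{equation}
uniformly on compact subsets of the upper half plane. By Hurwitz's theorem, the limit points of the roots in that half plane are exactly the zeros of the right side. The M\"obius function $q$ maps the half plane onto itself, and $q^{3/2}$ is real there only on the ray $\arg q=2\pi/3$, where it is negative. There is no zero for $\mu\ge0$. For $\mu<0$ there is one, at
\begin{equation}
\label{eq:arc}
z=\frac{1-\eta^2q}{1-q},\qquad q=|\mu|^{2/3}e^{2\pi i/3}.
\end{equation}
If instead $|k|\to\infty$ with $n/k\to0$, dividing by $k$ gives a limit with no nonreal zero. Every negative $\mu$ is a limit of allowed ratios, so \emph{the nonreal limit points of the spectrum are the two circular arcs $\arg q=\pm2\pi/3$, which join the bottom and top thresholds.}

Wright's sequence has $\mu=-\eta^2$. It converges to
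\begin{equation}
\begin{aligned}
M_\infty&=2m_t\left[\frac{1-\eta^{10/3}e^{\pm2\pi i/3}}{1-\eta^{4/3}e^{\pm2\pi i/3}}\right]^{1/2}\\
&\approx(347.88\pm0.56\,i)\ \text{GeV},
\end{aligned}
\end{equation}
whereas $2m_t=348.21$ GeV. The real part agrees with the value 347.88 GeV that he reports for $n=10^6$, which is an independent check of the calculation.

With a third fermion mass, the same argument makes every complex number a limit point. At any nonreal $z_0$, the three numbers $w_f(t_f-z_0)^{3/2}$ obey a nontrivial real linear relation, with coefficients $c_f$. On the sheets $n_f=\lfloor Nc_f\rfloor$, the function $\Gamma_\bn/N$ converges as $N\to\infty$ to a nonzero analytic function that vanishes at $z_0$. Roots therefore approach $z_0$.

The existence of a root on some sheet evidently says little about what an experiment would see. Each crossing of a cut moves the top index by at most one step along the chain $0,-1,1,-2,2,\dots$. Wright's 125, 186 and 219 GeV roots are thus at least two, four and six crossings from the physical sheet. Amplitudes for Higgs exchange contain $1/\Gamma_0(x)$, so the observable quantity is the line shape $|\Gamma_0(x)|^{-2}$.

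With the counterterm (\ref{eq:wright}), this line shape has no resonance even at 125 GeV. Equation (\ref{eq:negative}) gives $|\Gamma_0|>8$ at all real energies. More precisely, on $0\le x\le1$ the function $(1-x)(J-\log2)-\kappa$ is convex, with initial slope $\log2-2/3>0$, and it rises from $-14.2$ to $-13.5$. The rest of $\Gamma_0$ comes from the bottom loop and has modulus at most $\eta^2[2+\pi+\log(2/\eta^2)]<0.004$. The propagator changes by only five percent between zero energy and the top threshold.

One might hope that other counterterms would put the Higgs on the physical axis and keep the excitations visible. This is impossible. Return to arbitrary $F$, $w_f$, $A$ and $B$, and drop the sheet subscript on $R_0$ and $Y_0$. Suppose that the Higgs lies at $x_H>t_1$, and that $R$ does not turn negative between it and the heaviest threshold:
\begin{equation}
\label{eq:hyp}
R(x_H)=0,\qquad R(x)\ge0\quad\text{for }x_H\le x\le1.
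\end{equation}
The second condition is automatic for realistic masses. By (\ref{eq:convex}) and (\ref{eq:concave}),
\begin{equation}
R''(x)\ge\frac45-\frac4x\sum_{f<F}w_f,\qquad 0<x<1.
\end{equation}
Hence $R$ is convex on $[x_H,1]$ whenever $x_H>5\sum_{f<F}w_f$. Here $x_H\approx0.13$, while the sum is $\eta^2$ for the doublet and of order $10^{-3}$ or less with all the standard model fermions. Any Higgs of positive norm, meaning $R'(x_H)>0$, therefore satisfies (\ref{eq:hyp}).

For $x>x_H$ define
\begin{equation}
U(x)=\sum_{t_f<x}w_f(x-t_f)=x\sum_{t_f<x}w_f\beta_f^2>0.
\end{equation}
Since $(x\beta_f^3)'=\beta_f[1+t_f/(2x)]\ge\beta_f$, Eq.~(\ref{eq:imag}) and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq:YY}
YY'\ge\pi^2x\sum_{t_f<x}w_f\beta_f^3\sum_{t_f<x}w_f\beta_f\ge\frac{\pi^2U^2}{x}.
\end{equation}
The product $RR'$ can be negative, but not by this much. If $R(x)<0$, then $x>\max(x_H,1)$. Beyond that point $R$ is concave by (\ref{eq:concave}), and it starts from a nonnegative value, so $R'(x)<0$ and the product is positive. The only remaining case in which it can be negative is $R(x)\ge0$ with $a=-R'(x)>0$. With $d=x-x_H$, Taylor's formula is
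\begin{equation}
R(x)=-ad-\int_{x_H}^x(y-x_H)R''(y)\,dy.
\end{equation}
Equations (\ref{eq:convex}) and (\ref{eq:concave}) give $-R''(y)\le(4/y)\sum_{t_f<y}w_f$. Also $(y-x_H)/y\le d/x$ on the range of integration. Therefore $R(x)\le d\,(4U/x-a)$, and
\begin{equation}
\label{eq:RR}
-RR'=aR\le d\,a\Bigl(\frac{4U}{x}-a\Bigr)\le\frac{4dU^2}{x^2}\le\frac{4U^2}{x}.
\end{equation}
Combining (\ref{eq:YY}) and (\ref{eq:RR}),
\begin{equation}
\label{eq:peak}
\frac{d}{dx}|\Gamma_0(x)|^2\ge2(\pi^2-4)\frac{U(x)^2}{x}>0,\qquad x>x_H.
\end{equation}
\emph{For any fermion content and any counterterms satisfying (\ref{eq:hyp}), the line shape decreases strictly from the Higgs mass to infinite energy.} It has no peak at 186 GeV, at 219 GeV, at the top threshold or anywhere beyond.

The prediction of Higgs excitations was motivated by the amplitude modes that Andrianov and Popov found in superconductors~\cite{andrianov}. There, a pole reached by a single continuation through the pair continuum can produce a measurable peak~\cite{kurkjian,phan}. The roots studied here lie several continuations away. I have not considered loops of $W$ and $Z$ bosons or corrections beyond the bubble sum. Within the approximation in which they were predicted, the excitations exist as simple poles of the analytically continued propagator, but they produce no peak in Higgs exchange.

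\begin{thebibliography}{99}
\bibitem{wright} G. A. Wright, Excitations of the Higgs boson, arXiv:2407.09650 (2024).
\bibitem{njl} Y. Nambu and G. Jona-Lasinio, Phys. Rev. \textbf{122}, 345 (1961).
\bibitem{mty} V. A. Miransky, M. Tanabashi, and K. Yamawaki, Phys. Lett. B \textbf{221}, 177 (1989).
\bibitem{bhl} W. A. Bardeen, C. T. Hill, and M. Lindner, Phys. Rev. D \textbf{41}, 1647 (1990).
\bibitem{bizot} N. Bizot, M. Frigerio, M. Knecht, and J.-L. Kneur, Non-perturbative analysis of the spectrum of meson resonances in an ultraviolet-complete composite-Higgs model, arXiv:1610.09293.
\bibitem{giacosa} F. Giacosa and G. Pagliara, Spectral function of a scalar boson coupled to fermions, arXiv:1210.4192.
\bibitem{calmet} X. Calmet, R. Casadio, A. Yu. Kamenshchik, and O. V. Teryaev, Graviton propagator, renormalization scale and black-hole like states, arXiv:1708.01485.
\bibitem{eden} R. J. Eden and J. R. Taylor, Phys. Rev. \textbf{133}, B1575 (1964).
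\bibitem{phan} D. Phan and A. V. Chubukov, Following the Higgs mode across the BCS-BEC crossover in two dimensions, arXiv:2301.05684.
\bibitem{ahlfors} L. V. Ahlfors, \emph{Complex Analysis}, 3rd ed. (McGraw-Hill, New York, 1979).
\bibitem{cjp} S. Coleman, R. Jackiw, and H. D. Politzer, Phys. Rev. D \textbf{10}, 2491 (1974).
\bibitem{andrianov} V. A. Andrianov and V. N. Popov, Theor. Math. Phys. \textbf{28}, 829 (1976).
\bibitem{kurkjian} H. Kurkjian, S. N. Klimin, J. Tempere, and Y. Castin, Pair-breaking collective branch in BCS superconductors and superfluid Fermi gases, arXiv:1805.02462.
\end{thebibliography}

\end{document}
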